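\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1}.\ }%
  {\hspace*{\fill}\rule{1ex}{1.4ex}\par\medskip}
\numberwithin{equation}{section}

\newcommand{\pr}{{\mathbb P}}
\newcommand{\ex}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\one}{{\bf 1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ngl}{\epsilon_N}
\newcommand{\f}{\varphi}

\begin{document}

\title{Wright's formula for self-incompatibility alleles in a finite population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1939, Wright gave a formula for the number and frequencies of the
self-incompatibility alleles carried by a population of $N$ plants with
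mutation rate~$u$. He treated the frequency of a single allele as a
Markov process, which, as Moran objected, it is not. Here, the formula
is proved to be asymptotically exact for the equilibrium of the full
diploid model, provided that $u\sqrt N\to0$ and $\log(1/u)=N^{o(1)}$.
The relative error tends to zero even at frequencies that are very
rarely visited. We also show that the frequency of a randomly sampled
allele is asymptotically an Ornstein--Uhlenbeck process, and that its
lifetime is asymptotically exponential, with an explicit mean.
\end{abstract}

\noindent
{\it Keywords:} self-incompatibility, balancing selection, frequency spectrum\\
{\it AMS subject classification:} 92D10, 60J10, 60J70\\
{\it Running head:} Self-incompatibility alleles

\section{Introduction}

In many flowering plants, a pollen grain cannot fertilize a plant that
carries the same allele at the self-incompatibility locus. Rare alleles
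are therefore favoured, and even small populations maintain many of
them. Wright~(1939) asked how many. He argued that, among $N$ plants,
the change in the frequency~$q$ of an allele in one generation has mean
about $q(J-q)$ and variance about $q/2N$, where the homozygosity~$J$ is
the sum of the squares of all the frequencies. Replacing~$J$ by a
constant~$J_*$ gives a one dimensional diffusion. If new alleles arise
at rate~$u$ per gene, the expected number of alleles with frequency
in~$dq$ should then be $\Phi(q)\,dq$, where, to leading order,
\begin{equation}\label{wright}
  \Phi(q) := \frac{4Nu}{q}\exp\{4NJ_*q-2Nq^2\},
  \qquad u\sqrt{8\pi N}\,\exp\{2NJ_*^2\}=1 .
\end{equation}
The equation for~$J_*$ expresses the requirement that the frequencies
sum to one.

The argument was much disputed. Fisher~(1958) gave a rival derivation,
and Wright~(1960, 1964) twice revised his own. Moran~(1962) objected
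that no probability model had been specified, and that the frequency of
one allele is not a Markov process; see also Ewens~(1964). The formula
was supported by simulation (Ewens \& Ewens 1966), and became the basis
of the later theory (Yokoyama \& Nei 1979, Takahata 1990, Vekemans \&
Slatkin 1994). Muirhead \& Wakeley~(2009) approached the question
through Moran models for the allele counts. The closest work is that of
Czuppon \& Billiard~(2022), who note that the debate was never formally
resolved. They start from an individual based model and find close
agreement with Wright, but their estimate of the number of alleles
still rests on approximations whose errors are not controlled. Limit
theorems are known for sporophytic incompatibility with a fixed set of
alleles (Billiard \& Tran 2012), and for the infinite alleles diffusion
with overdominance (Joyce, Krone \& Kurtz 2003, Dawson \& Feng 2006,
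Feng 2009). The latter use an explicit stationary law, which is not
available here. We know of no previous proof of~\eqref{wright} for a
diploid population.

In this paper, we prove~\eqref{wright} for the Markov chain of
genotypes, when $u\sqrt N\to0$ and $\log(1/u)=N^{o(1)}$. The first
condition says that the peak of~$\Phi$ near~$J_*$ is well separated from
zero, so that there is a balanced polymorphism. The second allows~$u$ to
be smaller than any power of~$N$. The main task is to show that
$2NJ^2=2NJ_*^2+o(1)$ in equilibrium, with a probability of failure much
smaller than the rate at which alleles are lost. Each allele then lives
in an environment that is effectively constant, as in the theory of
propagation of chaos (Sznitman 1991). Because alleles are gained and
lost so slowly, a law of large numbers over bounded time intervals is
not enough. Instead, we apply the stationarity of the chain to sums,
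over the alleles, of solutions of a Poisson equation for Wright's
diffusion, in the spirit of the generator approach to Stein's method
(Barbour 1988).

Section~\ref{main} describes the model, states the concentration
theorem, and deduces from it both Wright's formula and the behaviour of
a single allele. The concentration theorem is proved in
Section~\ref{conc}. Two examples follow in Section~\ref{examples}, and
the estimates for a single generation are verified in the appendix.

\section{Main results}\label{main}

Each of $N$ plants carries two different alleles. The next generation
consists of $N$ offspring, produced independently as follows. A mother
is chosen uniformly at random, and contributes one of her two genes at
random. A pollen grain copies one of the $2N$ genes of the population at
random. Each of the two copies mutates with probability~$u$ to an
entirely new allele. If the pollen grain then carries either of the
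mother's alleles, it is discarded, and further grains are drawn in the
same way until one is compatible.

Up to relabelling of the alleles, this is a finite Markov chain. The
state in which all genes are different can be reached from any state in
one step, so the stationary distribution is unique. Unless otherwise
stated, the chain is stationary. We let $N\to\infty$, and assume
throughout that $u=u_N>0$ satisfies
\begin{equation}\label{range}
   u\sqrt N\to0 \qquad\mbox{and}\qquad \log(1/u)=N^{o(1)} .
\end{equation}

Write $q_k$ for the proportion of the $2N$ genes that are of allele~$k$,
and set $J:=\sum_kq_k^2$ and $q^*:=\max_kq_k\le1/2$. With $J_*>0$ as
in~\eqref{wright}, define
\[
  M:=\sqrt{2N},\quad x_k:=Mq_k,\quad j:=MJ,\quad a:=MJ_*,\quad
  \eta:=Mu=\frac{e^{-a^2}}{2\sqrt\pi},
\]
and $\ell:=a+\log N$. Then \eqref{range} says that $a\to\infty$ and
$\ell=N^{o(1)}$. For a function~$\psi$, write
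$\av{\psi}:=M^{-1}\sum_k\psi(x_k)$, the sum being over the alleles
present. Thus $\av{x}=1$ and $\av{x^2}=j$. Time~$t$ refers to generation
$\lfloor Mt\rfloor$, and $\cA F$ denotes $M$ times the expected change
of~$F$ in one generation, given the current state.

A quantity is {\it negligible\/} if it is $O(e^{-C\ell^2})$ for
every~$C$, and $\ngl$ denotes any such quantity. Note that $N$
and~$1/\eta$ are both $e^{O(\ell^2)}$, and that $\exp\{-N^c\}$ is
negligible for any $c>0$. An event holds {\it with overwhelming
probability\/} (w.o.p.) if its complement has negligible probability. A
state is {\it regular\/} if $\max_kx_k\le\ell^3$. We use $c$ and~$C$ for
positive constants that may change from line to line, and inequalities
are asserted only for $N$ large enough.

\begin{theorem}\label{concentration}
For each $\delta>0$, the following hold w.o.p. The state is regular,
$|2NJ^2-2NJ_*^2|\le\delta$, and the number~$K_c$ of alleles with
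frequency at least $J_*/2$ satisfies
\[
   \Bigl|J_*K_c-1-\frac1{2a^2}\Bigr| \le \frac{\delta}{a^2}.
\]
\end{theorem}

The proof is given in Section~\ref{conc}. Both it and the applications
use the next two lemmas, which are proved in the appendix.

\begin{lemma}\label{one-step}
Given the current state, the number of copies of allele~$k$ in the next
generation has the binomial distribution ${\rm Bi}(N,p_k)$, for
some~$p_k$. Define $g_k$ by $Np_k=Mx_k(1+g_k/M)$. In every state,
\begin{equation}\label{g-lower}
   g_k\ge j/2-2x_k-1,\qquad 1+g_k/M\ge1/3,
\end{equation}
and the expected number of new alleles is at least~$\eta M$. If
$q^*\le1/4$, this expected number is $\eta M(1+O(q^*))$, and
\begin{equation}\label{g-approx}
   g_k=j-\eta-x_k+O\{(q^*+u)(j+x_k)\}.
\end{equation}
\end{lemma}

The generator of Wright's diffusion in a constant environment~$\alpha$ is
\[
   \cL_\alpha\psi(x):=\tfrac12x\psi''(x)+x(\alpha-x)\psi'(x).
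\]
Test functions may depend on~$N$. We say that $\psi\in C^3[0,\infty)$
has {\it envelope\/}~$\omega$ if $\psi(0)=0$, if $\sup_{[0,M]}|\psi|$
and $\sup_{[0,\ell^3]}\omega$ are at most $e^{O(\ell^2)}$, and if
\[
  \max_{1\le r\le3}|\psi^{(r)}(y)|\le N^{o(1)}\omega(x)
  \quad\mbox{whenever } 0\le x\le\ell^3 \mbox{ and } |y-x|\le N^{-1/5}.
\]

\begin{lemma}\label{generator}
Let $\psi$ have envelope~$\omega$, and set
$D:=\av{x\omega}+\eta\omega(0)$.

\noindent{\rm(i)} Uniformly in regular states,
\begin{align}
  \cA\psi(x_k)&=\cL_{j-\eta}\psi(x_k)+O(N^{-1/5}x_k\omega(x_k))+\ngl,
     \label{gen-1}\\
  \cA\av{\psi}&=\av{\cL_{j-\eta}\psi}+\eta\psi'(0)+O(N^{-1/5}D)+\ngl .
     \label{gen-2}
\end{align}
{\rm(ii)} If $\omega\le N^{o(1)}$, and if $G\in C^2(\mathbb R)$
satisfies $|G'|\le1$ and $|G''|\le N^{1/4}|G'|$, then, uniformly in
regular states,
\begin{equation}\label{gen-3}
  \cA G(\av{\psi})=G'(\av{\psi})
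   \bigl\{\av{\cL_{j-\eta}\psi}+\eta\psi'(0)+O(N^{-1/5}D)\bigr\}+\ngl .
\end{equation}
{\rm(iii)} If $\omega=1$, then w.o.p., for all $s<t$ in a given interval
of length~$\ell^2$ such that the state is regular throughout $[s,t)$,
\begin{equation}\label{gen-4}
  \av{\psi}_t-\av{\psi}_s
   =\int_s^t\{\av{\cL_{j-\eta}\psi}_v+\eta\psi'(0)\}\,dv+O(N^{-1/6}).
\end{equation}
\end{lemma}

Our test functions are constructed as follows. Fix a real $\gamma\ne0$,
and set $\alpha:=a+\gamma/a$. Let $\f\in C^1[0,\infty)$ satisfy
\begin{equation}\label{phi-cond}
   0<\f\le\lambda\quad\mbox{and}\quad|\f'|\le\lambda\f,
   \qquad\mbox{for some }\lambda=N^{o(1)} .
\end{equation}
Define $h$ by $h(0):=0$ and
\[
   h'(x):=2\int_0^\infty\f(x+r)e^{2(\alpha-x)r-r^2}\,dr .
\]
Then $h''=2(x-\alpha)h'-2\f$, so that $\cL_\alpha h=-x\f$. Restricting
the integral to $r\le1/(\lambda+\ell^3)$ shows that $\f\le N^{o(1)}h'$
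on $[0,2\ell^3]$. Hence $|h''|$ and $|h'''|$ are at most $N^{o(1)}h'$
there, and $h$ has envelope~$h'$. Since $\eta+N^{-1/5}=o(1/a)$,
equation~\eqref{gen-2} becomes
\begin{equation}\label{key}
  \cA\av{h}=\{j-\alpha+o(1/a)\}\av{xh'}+(1+o(1))\eta h'(0)-\av{x\f}+\ngl .
\end{equation}
The point of~\eqref{key} is that $\av{xh'}>0$, so that only the sign of
its coefficient need be known.

When $\f=1$, we write $f_\gamma:=h/h(a)$. In this case $h'$ is
decreasing, and
$h'(x)=2\sqrt\pi\,e^{(x-\alpha)^2}\pr[Z>x]$, where $Z$ is normal with
mean~$\alpha$ and variance~$1/2$. It follows that
$\eta h'(0)\to e^{2\gamma}$, that $h(a)\sim h'(0)/2a$, and that
$h'(1)\le e^{1-2\alpha}h'(0)$. Thus $f_\gamma$ is increasing and
concave, and
\begin{equation}\label{f-props}
 \begin{aligned}
  &f_\gamma'(0)\sim2a;\qquad |f_\gamma(x)-1|\le xe^{-a}\quad(x\ge1);\\
  &\cL_\alpha f_\gamma=-c_\gamma x,\quad\mbox{where}\quad
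     c_\gamma\sim2a\eta e^{-2\gamma}.
 \end{aligned}
\end{equation}

We can now prove Wright's formula. Let $K$ denote the total number of
alleles present.

\begin{theorem}\label{spectrum}
Suppose that $y=y_N$ and $z=z_N$ satisfy $My\to\infty$, $z=O(a)$ and
$z-y\ge c\min\{y,1/a\}$. Then
\begin{equation}\label{spec}
   \ex\#\{k\colon y/M\le q_k\le z/M\}\ \sim\ \int_{y/M}^{z/M}\Phi(q)\,dq .
\end{equation}
Furthermore,
\begin{equation}\label{total}
   \ex K\ \sim\ \int_{1/2N}^{1/2}\Phi(q)\,dq\ \sim\ \frac1{J_*}+2Nu\log N .
\end{equation}
\end{theorem}

\begin{proof}
Define the probability measure $\nu(A):=\ex\av{x\one_A}$, and set
$w_\alpha(x):=2\eta e^{2\alpha x-x^2}$. The two sides of~\eqref{spec}
are the integrals of $M/x$ over $[y,z]$ with respect to $\nu(dx)$ and
$w_a(x)\,dx$.

Take expectations in~\eqref{key}. The left hand side has mean zero, and
$\eta h'(0)=\int_0^\infty\f w_\alpha$. By Theorem~\ref{concentration},
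w.o.p.\ the state is regular and the coefficient of $\av{xh'}$ has the
sign of~$-\gamma$. In the remaining states, $|\cA\av{h}|$ and
$\av{x\f}$ are at most $e^{O(\ell^2)}$. Hence, for each fixed $\gamma>0$
and any~$\f$ satisfying~\eqref{phi-cond},
\begin{equation}\label{sandwich}
  (1-o(1))\!\int_0^\infty\!\f w_{a-\gamma/a}-\ngl\ \le\ \int\f\,d\nu\ \le\
  (1+o(1))\!\int_0^\infty\!\f w_{a+\gamma/a}+\ngl .
\end{equation}

Very rare alleles need a separate argument. The function
$\Psi(\beta):=\ex\av{1-e^{-\beta x}}$ is increasing and concave. We
claim that, for some $c_0>0$, and with $\rho:=\beta/M+\ell^3/\beta$,
\begin{equation}\label{laplace}
   \Psi'(\beta)=\int e^{-\beta x}\,\nu(dx)=\frac{2\eta}\beta(1+O(\rho)),
   \qquad \ell^4\le\beta\le c_0M .
\end{equation}
Let primes on~$x_k$ denote values in the next generation. In a regular
state, $g_k=O(\ell^3)$ and $p_k=O(\ell^3/M)$. So, for
$\ell^4\le\beta\le M$, the conditional mean of $e^{-\beta x_k'}$ is
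$\{1-p_k(1-e^{-\beta/M})\}^N=e^{-\beta_kx_k}$, where
\[
   \beta_k=M(1-e^{-\beta/M})(1+O(\ell^3/M))
     \in[\beta-\Delta_+,\beta-\Delta_-],\qquad
   \Delta_\pm:=\frac{\beta^2}{2M}(1\pm C\rho).
\]
New alleles add $(\eta\beta/M)(1+O(\rho))$ to the conditional mean of
$\av{1-e^{-\beta x}}$. Choose $c_0$ so that $C\rho\le1/2$ for
$\ell^4\le\beta\le2c_0M$. By stationarity and concavity,
\begin{align*}
  \Delta_-\Psi'(\beta)\ &\le\ \Psi(\beta)-\Psi(\beta-\Delta_-)
       \ \le\ (\eta\beta/M)(1+O(\rho)),\\
  \Delta_+\Psi'(\beta-\Delta_+)\ &\ge\ \Psi(\beta)-\Psi(\beta-\Delta_+)
       \ \ge\ (\eta\beta/M)(1-O(\rho)).
\end{align*}
Since $\beta-\Delta_+=\beta(1-O(\rho))$ is continuous in~$\beta$, this
proves~\eqref{laplace}.

To prove~\eqref{spec}, fix a small $\delta>0$. Cut $[y,z]$ into
intervals~$I$ whose lengths are between $\delta\min\{v,1/a\}$ and
$3\delta\min\{v,1/a\}$, where $v$ is the left end point of~$I$. On each
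of them, $1/x$ varies by a factor of at most $1+3\delta$. It is thus
enough to show that $\nu(I)\sim\int_Iw_a$ along any sequence of such
intervals, and, by passing to subsequences, there are two cases.

If $v\le\ell^{-5}$, then $w_a\sim2\eta$ on~$I$. Take $\beta=s/v$
in~\eqref{laplace}, for each fixed $s>0$; then $\rho\to0$. The
continuity theorem for Laplace transforms of measures (Feller 1971,
Section~XIII.1) gives $\nu([0,rv])/2\eta v\to r$, locally uniformly
in~$r$, which is what is needed.

If $v>\ell^{-5}$, let $I^+$ and~$I^-$ be obtained by moving the ends
of~$I$ outwards and inwards by~$\ell^{-6}$. Let $\f^\pm$ be the
convolution of $\one_{I^\pm}$ with the density
$\frac12\ell^7e^{-\ell^7|x|}$. These functions satisfy~\eqref{phi-cond},
and
\[
   (1-e^{-\ell})\one_I\le\f^+,\qquad \f^-\le\one_I+e^{-\ell}\f^+ .
\]
Near~$I$, the logarithmic derivative of $w_{a\pm\gamma/a}$ is $O(a)$,
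and $w_{a\pm\gamma/a}/w_a=e^{O(\gamma)}$. Hence, for $\f=\f^\pm$, the
outer integrals in~\eqref{sandwich} are $e^{O(\gamma)+o(1)}\int_Iw_a$.
Since $\int_Iw_a\ge e^{-O(\ell^2)}$, and $\gamma$ is arbitrary,
\eqref{spec} follows.

Finally, $\ex K=M\Psi(\infty)$. Apply~\eqref{sandwich} with
$\f(x)=\int_0^{\ell^4}e^{-\beta x}\,d\beta$. In the outer integrals, the
ranges $x\le1/a$, $1/a<x\le a/2$ and $x>a/2$ contribute
$O(\eta\log\ell)$, $o(1/a)$ and $e^{\pm2\gamma}(1+o(1))/a$ respectively.
Hence
\[
   \Psi(\ell^4)=(1+o(1))/a+O(\eta\log\ell).
\]
Integrating~\eqref{laplace} gives
$\Psi(c_0M)-\Psi(\ell^4)\sim\eta\log N$. Since $x_k\ge1/M$ for all~$k$,
we also have $\Psi(\infty)-\Psi(c_0M)\le M\Psi'(c_0M)=O(\eta)$. Thus
$\ex K\sim M/a+M\eta\log N$, which is the last expression
in~\eqref{total}. The integral in~\eqref{total} equals
$M\int_{1/M}^{M/2}x^{-1}w_a(x)\,dx$, and splitting it at $a^{-2}$ and
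$a/2$ shows that it has the same asymptotics.
\end{proof}

\begin{remark}
{\rm Wright's density is often written with higher order terms, as
$4Nu\,q^{-1}e^{2NA_1q}(1-2q)^{2NA_2-1}$, where
$A_1=1/\{(1-J_*)(1-2J_*)\}$ and $A_2=u+1/\{2(1-J_*)\}$. For $q=O(J_*)$,
the logarithm of its ratio to~$\Phi(q)$ is $O(NJ_*^3+NuJ_*+J_*)=o(1)$.
Thus \eqref{spec} holds for this version as well.}
\end{remark}

The next theorem shows that the Markov property, which Moran observed to
fail for finite~$N$, is recovered in the limit.

\begin{theorem}\label{tagged}
Choose a gene uniformly at random from generation~$0$. Let $Q(r)$ be the
frequency of its allele in generation~$r$, and set
$\zeta:=\min\{r\colon Q(r)=0\}$.

\noindent{\rm(i)} The processes
$(\sqrt{2N}\{Q(\lfloor s/J_*\rfloor)-J_*\},\,s\ge0)$ converge weakly in
$D[0,\infty)$ to the stationary solution of $dU=-U\,ds+dW$, where $W$ is
standard Brownian motion.

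\noindent{\rm(ii)} For each $s>0$, $\pr[4NuJ_*^2\,\zeta>s]\to e^{-s}$.
\end{theorem}

\begin{proof}
Write $X(t):=MQ(\lfloor Mt\rfloor)$. Then $X(0)$ has distribution~$\nu$,
so that $X(0)-a$ is asymptotically normal with mean~$0$ and
variance~$1/2$, by Theorem~\ref{spectrum}. For any $\delta>0$,
Theorem~\ref{concentration} shows that, w.o.p., the state is regular and
$|j-a|\le\delta/a$ throughout any given interval of length
$e^{O(\ell^2)}$. In such states, and while $X-a$ is bounded, the
increment of~$X$ in one generation has conditional mean
$J_*\{-(X-a)+o(1)\}$, variance $J_*(1+o(1))$ and third absolute moment
$O(J_*^{3/2})$, by Lemma~\ref{one-step}. Part~(i) thus follows from the
diffusion approximation theorem (Ethier \& Kurtz 1986, Theorem~7.4.1).

For part~(ii), let $\cB:=[a-\sqrt a,a+\sqrt a]$. Taking
\[
   \f(x)=\frac{\cosh(x-a)}{\cosh(x-a)+\cosh\sqrt a}
\]
in~\eqref{sandwich} gives $\nu(\cB^c)=O(e^{-\sqrt a})$. Let $\ex'$
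and~$\pr'$ denote expectation and probability restricted to the event
$\{X(0)\in\cB\}$. An allele with $x_k(0)\in\cB$ is chosen with
probability at most $2a/M$. Hence, by stationarity,
\begin{equation}\label{outside}
   \ex'[X(t)\one\{X(t)\notin\cB\}]\le2a\,\nu(\cB^c)=o(1/a),
\end{equation}
uniformly in $t\ge0$. Writing $P(t):=\pr'[X(t)\in\cB]$, it follows
from~\eqref{f-props} that, again uniformly in~$t$,
\[
   \ex'X(t)=a\{P(t)+o(1)\},\qquad \ex'f_\gamma(X(t))=P(t)+o(1).
\]
By~\eqref{gen-1}, w.o.p.\ we have
$\cA f_\gamma(X)\le-c_\gamma X+\ngl$ if $\gamma>0$, and
$\cA f_\gamma(X)\ge-c_\gamma X-\ngl$ if $\gamma<0$. Sum these
inequalities over the generations, and let $|\gamma|\to0$. With
$t_s:=s/2a^2\eta$, this gives
\[
   P(t_s)=1-\int_0^sP(t_v)\,dv+o(1),
\]
locally uniformly in~$s$. By Gronwall's inequality, $P(t_s)\to e^{-s}$,
also locally uniformly.

Since $Mt_s=s/4NuJ_*^2$, it remains only to show that an allele
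outside~$\cB$ is unlikely to persist. In a regular state with $j\le2a$,
we have $g_k\le3a$ and $p_k\le1/12$. For $0<\beta\le M$, the
inequalities $1-e^{-v}\le v-v^2/3$ $(0\le v\le1)$ and
$-\log(1-v)\le v+v^2$ $(0\le v\le1/2)$ then show that the conditional
mean of $e^{-\beta x_k'}$ is at least $e^{-H(\beta)x_k}$, where
\[
   H(\beta):=\beta+\beta(3a-\beta/4)/M .
\]
The $r$-th iterate of~$H$, started at~$M$, lies between $12a$ and
$12a+4M/r$. Now $\one\{X>0\}\le2(1-e^{-MX})$. Conditioning successively
on the generations in $[t,t+1]$, and using~\eqref{outside}, we obtain
\[
  \pr'[X(t)\notin\cB,\,X(t+1)>0]
    \le26a\,\ex'[X(t)\one\{X(t)\notin\cB\}]+\ngl=o(1).
\]
Thus $P(t_s)\le\pr[X(t_s)>0]\le P(t_s-1)+o(1)$, proving~(ii).
\end{proof}

\section{Concentration of the homozygosity}\label{conc}

We prove Theorem~\ref{concentration} in three stages, using only
Lemmas~\ref{one-step} and~\ref{generator} and the functions~$f_\gamma$.
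First, we show that $j=O(a)$. Next, we show that~$j$ is, to high
accuracy, a decreasing function of the number of established alleles.
Finally, this number is shown to drift upwards if $j$ is too large, and
downwards if $j$ is too small.

When \eqref{gen-4} holds, $\av{\psi}$ is within $O(N^{-1/6})$ of an
absolutely continuous function with derivative
$\av{\cL_{j-\eta}\psi}+\eta\psi'(0)$. We denote this derivative by
$\partial\av{\psi}$. For instance, with $\psi(x)=x^2$,
\begin{equation}\label{j-eq}
   \partial j=1-2V-2\eta j\le1,\qquad\mbox{where } V:=\av{x(x-j)^2}.
\end{equation}
In applying~\eqref{gen-3}, we use the function
\[
   \Gamma(y):=N^{-1/4}\log(1+\exp\{N^{1/4}y\}).
\]
It satisfies $0<\Gamma'<1$, $|\Gamma''|\le N^{1/4}\Gamma'$ and
$\Gamma(y)\ge y$. Both $\Gamma(y)$ and $\Gamma'(y)$ are negligible for
$y\le-ca^{-3}$, and $\Gamma'(y)\ge1/2$ for $y\ge0$.

\subsection{A priori bounds}

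Set $B:=40a$ and $b:=100B$.

\begin{lemma}\label{down}
For each~$t$, w.o.p., if $j\le b$ throughout $[t-1,t)$, then the state
at time~$t$ is regular.
\end{lemma}

\begin{proof}
If $j\le b$, then $q^*\le\sqrt J=o(1)$, and \eqref{g-approx} gives
$g_k\le2b-x_k/2$. The conditional mean of $e^{x_k'}$ is therefore at
most
\[
   \exp\{Np_k(e^{1/M}-1)\}\le e^{F(x_k)},\qquad
   F(x):=x+x(3b-x/2)/M .
\]
Number the generations from time $t-1$, and set $y_0:=M$ and
$y_{r+1}:=F(y_r)$. Then $6b\le y_r\le6b+2M/r$, and
$\theta_r:=F'(y_r)\in[0,1]$. By the concavity of~$F$,
\[
  e^{F(x)-y_{r+1}}\le e^{\theta_r(x-y_r)}\le\theta_re^{x-y_r}+1-\theta_r .
\]
So, for any allele, $e^{x_k-y_r}$ has expectation at most~$1$ in
generation~$r$, when restricted to the event that $j\le b$ in
generations $0,\ldots,r-1$. This is also true of an allele that arises
during the interval, since it starts from $1/M\le y_r$. At most
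$2N(M+2)$ alleles are involved, and, by Markov's inequality, each
contributes at most $\exp\{6b+3-\ell^3\}$ to the probability of failure.
\end{proof}

\begin{lemma}\label{apriori}
W.o.p., $j\le b$ and the state is regular.
\end{lemma}

\begin{proof}
By Lemma~\ref{down} and stationarity, it is enough to show that
$j(0)\le b$ w.o.p. Let $S:=\av{1-e^{-ax}}$, so that $0\le S\le a$.

Consider first any state with $j\ge B$. The conditional mean of
$e^{-ax_k'}$ is at most $e^{-ax_kd_k}$, where $d_k:=(1+g_k/M)(1-a/2M)$.
By~\eqref{g-lower}, $d_k\ge1$ if $x_k\le8a$, and
$d_k\ge\max\{1-2x_k/M,1/4\}$ in all cases. Including the new alleles, we
find that
\[
  \cA S\ \ge\ \tfrac12a\eta-\av{2ax^2e^{-ax/4}\one\{x>8a\}}
   \ \ge\ \tfrac12a\eta-16a^2e^{-2a^2}\ \ge\ \tfrac14a\eta .
\]
Hence, from any state, the mean time to reach $\{j\le B\}$ is at
most~$4/\eta$.

Next, if $j\le3B$, then $q^*+u\le N^{-1/5}$. From~\eqref{g-approx}, and
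because $\av{x^3}\ge j^2$,
\[
  \cA j\ \le\ 1+2\av{x^2g}+M^{-1}\av{x^2g^2}
     \ \le\ 1+2j^2-(2-O(N^{-1/5}))\av{x^3}\ \le\ 2 .
\]
By optional stopping, a path starting in $\{j\le B\}$ remains in
$\{j\le3B\}$ for two units of time with probability at least~$1/2$. Take
$T:=e^{C\ell^2}$, for an arbitrary~$C$. It follows that, except on an
event of probability $O(1/\eta T)$, there is an interval of length~$2$
in $[-T,0]$ on which $j\le3B$.

We also need to know that~$S$ cannot fall far while $j$ is large. Take
$\psi(x)=1-e^{-ax}$ and $\omega=\psi'$ in~\eqref{gen-3}. In a regular
state with $j\ge B$, the expression in braces is at least
$\av{x\psi'(j-a-x)}+a\eta/2$, which is positive, since only values
$x>39a$ make negative contributions. Thus
$\cA\Gamma(9/40B-S)\le\ngl$. Apply optional stopping from each
generation in $[-T,0]$. We conclude that, w.o.p., $S$ does not pass from
$[1/4B,\infty)$ to $[0,1/5B]$ during any part of $[-T,0]$ in which the
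state is regular and $j\ge B$.

Now suppose that $j(0)>b$, and that there is an interval of length~$2$
as above. Let $t_1$ be the first later time at which $j>b$, and let
$t_0$ mark the last generation before~$t_1$ in which $j\le3B$. Outside
an event of negligible probability, we reach a contradiction, as
follows. The state is regular on $[t_0,t_1]$, by Lemma~\ref{down}.
By~\eqref{gen-4}, $j$ changes by $o(1)$ in each generation, so $j\ge B$
on $[t_0,t_1]$. By Jensen's inequality,
\[
   S(t_0)\ge\av{ax/(1+ax)}_{t_0}\ge a/(1+aj(t_0))\ge1/4B,
\]
and hence $S\ge1/5B$ on $[t_0,t_1]$. By~\eqref{j-eq}, $t_0<t_1-B$, and
$j\ge b/2$ on $[t_1-B,t_1]$. On this last interval,
\[
  \partial\av{\log(1+ax)}\ \ge\ (j-a)\av{ax/(1+ax)}-1
     \ \ge\ \tfrac12(j-a)S-1\ \ge\ 3 .
\]
This is impossible, because $0\le\av{\log(1+ax)}\le a$. Thus
$\pr[j(0)>b]\le O(1/\eta T)+\ngl$, and $C$ was arbitrary.
\end{proof}

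\subsection{Local equilibrium}

Fix a smooth function $\chi$ with values in $[0,1]$, equal to~$0$ on
$[0,1]$ and to~$1$ on $[2,\infty)$. We regard $M\av{\chi}$ as the number
of established alleles. Define $\kappa(y):=1/y+1/2y^3$. Call a quantity
{\it small\/} if it is $O(a^{-p})$ for every~$p$; thus $\eta$, $e^{-ca}$
and $N^{-c}$ are all small.

\begin{lemma}\label{local}
W.o.p., if $j\ge a/2$, then $\av{x\one\{x\le2\}}$ is small,
$\av{\chi(x-j)^8}=O(1)$, and
\[
   \av{\chi}=\kappa(j)+O(a^{-4}).
\]
\end{lemma}

\begin{proof}
We work on the time interval $[-a/10,0]$. By Lemmas~\ref{apriori}
and~\ref{generator}, we may assume that the state is regular and that
$j\le b$ throughout, and that \eqref{gen-4} holds for $x^2$, $x^8$,
$e^{-x}-e^{-2bx}$ and $\chi(x)x^r$, $0\le r\le8$. The argument is then
deterministic, and the errors arising from~\eqref{gen-4} are all small.
Suppose that $j(0)\ge a/2$. By~\eqref{j-eq}, $j\ge a/3$ throughout.
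Divide the interval into five equal parts. Each of the five steps below
uses one part, and its conclusion holds on all of the remaining time.

\smallskip\noindent{\it Step 1.}
Let $\psi(x):=e^{-x}-e^{-2bx}$. Then $\psi(x)\le2bxe^{-x}$, and
$\psi(x)\ge cx$ on $[0,2]$. Since
$\cL_\alpha e^{-\beta x}=\beta xe^{-\beta x}(\beta/2-\alpha+x)$,
\[
  \cL_{j-\eta}\psi\ \le\ -xe^{-x}(a/4-x)\ \le\
   -\frac a{16b}\,\psi+x^2e^{-x}\one\{x>a/8\}.
\]
Thus $\partial\av{\psi}\le-c\av{\psi}+ae^{-a/8}+2b\eta$, and initially
$\av{\psi}\le2b$. Hence $\av{x\one\{x\le2\}}$ becomes small. Also, by
Young's and Jensen's inequalities,
\[
   \partial\av{x^8}\le Ca^8-\av{x^9}\le Ca^8-\av{x^8}^{8/7},
\]
so that $\av{x^8}$ becomes $O(a^7)$, whatever its initial value.

\smallskip\noindent{\it Step 2.}
From now on, all terms involving $1-\chi$ or derivatives of~$\chi$ are
small. In particular, $\partial\av{\chi}$ is small, and
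\[
   0\le Y:=\av{\chi(x-j)^2}=j^2\av{\chi}-j+\mbox{small}.
\]
Define $m:=1/\av{\chi}_0$. Then $1\le m\le j+\mbox{small}$, and
$Y=j(j-m)/m+\mbox{small}$. Since $V\ge Y$, equation~\eqref{j-eq} gives
$\partial j\le1-2(j-m)+\mbox{small}$. Hence $|j-m|\le1$ after this step,
and, in particular, $m\ge a/4$.

\smallskip\noindent{\it Step 3.}
Let $Z_p:=\av{\chi(x-m)^p}$, for $p=4,8$. Since $|j-\eta-m|\le2$, we
have $\cL_{j-\eta}(x-m)^p\le x\{C-(x-m)^p\}$, and so
\begin{equation}\label{Z-eq}
   \partial Z_p\le C-\av{\chi x(x-m)^p}.
\end{equation}
Thus $\partial Z_8\le C-Z_8$. By Step~1, $Z_8$ starts from a value of
order $O(a^8)$, and so it becomes $O(1)$.

\smallskip\noindent{\it Step 4.}
The contribution to~$Z_4$ from $x<m/2$ is now at most
$(2/m)^4Z_8=O(a^{-4})$. So \eqref{Z-eq} gives
$\partial Z_4\le C-mZ_4/2$, and $Z_4$ becomes $O(1/a)$.

\smallskip\noindent{\it Step 5.}
We now have $\av{\chi|x-j|^3}\le C(\av{\chi}+Z_4)=O(1/a)$, and therefore
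$V=jY+O(1/a)$. Substituting this into~\eqref{j-eq} gives
\[
   \partial j=1+O(1/a)-(2m+O(1))(j-m).
\]
Hence $j(0)=m+1/2m+O(a^{-2})$, which implies that
$1/m=\kappa(j(0))+O(a^{-4})$.
\end{proof}

\subsection{The balance between gain and loss}

\begin{proof}[Proof of Theorem~\ref{concentration}]
Fix $\gamma\ne0$, with sign~$\sigma$, and write $f:=f_\gamma$ and
$a_r:=a+r\gamma/a$. Call a state {\it good\/} if it satisfies the
conclusions of Lemmas~\ref{apriori} and~\ref{local}. In a good state,
\begin{equation}\label{relation}
  \av{f}=\kappa(j)+O(a^{-4})\ \mbox{ if } j\ge a/2;\qquad
  \av{f}\ge3/2a\ \mbox{ if } j<a/2 .
\end{equation}
The first statement holds because $\av{f}-\av{\chi}$ is small,
by~\eqref{f-props}. The second follows from the concavity of~$f$ and
Jensen's inequality, which give
$\av{f}\ge f(1)\av{x/(1+x)}\ge f(1)/(1+j)$.

Define $R:=\sigma\{\kappa(a_3)-\av{f}\}$. Apply~\eqref{gen-3} with
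$\psi=f$ and $\omega=f'\le3a$. By~\eqref{f-props}, in a good state,
\begin{equation}\label{balance}
  \cA\Gamma(R)=-\sigma\Gamma'(R)
   \bigl\{(j-a_1+o(1/a))\av{xf'}+2a\eta(1-e^{-2\gamma}+o(1))\bigr\}+\ngl .
\end{equation}
The function $\kappa$ is decreasing, and
$\kappa(a_r)-\kappa(a_{r+1})\sim\gamma a^{-3}$. So, if
$\sigma(j-a_2)<0$, then \eqref{relation} shows that
$R\le-|\gamma|/2a^3$, and the right hand side of~\eqref{balance} is
negligible. If $\sigma(j-a_2)\ge0$, both terms in the braces have
sign~$\sigma$, and $\cA\Gamma(R)\le-ca\eta\Gamma'(R)+\ngl$. If, further,
$\sigma(j-a_4)\ge0$, then $R\ge0$ by~\eqref{relation}, and
$\Gamma'(R)\ge1/2$.

The states that are not good have negligible probability, and
$|\cA\Gamma(R)|\le3aM$ always. By stationarity, therefore,
\[
   0=\ex\,\cA\Gamma(R)\le-ca\eta\,\pr[\sigma(j-a_4)\ge0]+\ngl .
\]
Since $1/\eta=e^{O(\ell^2)}$, the probability on the right is
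negligible. Using both signs of~$\gamma$, we have
$|j-a|\le4|\gamma|/a$ w.o.p. Now $\gamma$ is arbitrary, and
$j^2-a^2=2NJ^2-2NJ_*^2$, so the assertion about~$J$ is proved.
Regularity was shown in Lemma~\ref{apriori}. Finally, by
Lemma~\ref{local}, w.o.p.\ $\av{\chi\one\{x<a/2\}}=O(a^{-8})$, and so
\[
   K_c/M=\kappa(j)+O(a^{-4})=\kappa(a)+O(|\gamma|a^{-3})+O(a^{-4}).
\]
Multiplying by~$a$ completes the proof.
\end{proof}

\section{Examples}\label{examples}

\subsection{Example 1: a bounded supply of mutations}
Suppose that $\theta:=4Nu$ is fixed, as is usual in population genetics.
Then $a^2=\log(\theta^{-1}\sqrt{2N/\pi})$, and
Theorem~\ref{concentration} shows that
\[
   2NJ^2-\tfrac12\log N\ \to\ \log(\theta^{-1}\sqrt{2/\pi})
\]
in probability. By~\eqref{total}, $\ex K\sim2\sqrt{N/\log N}$, whatever
the value of~$\theta$. Since $K\ge K_c$, and $J_*K_c\to1$ in
probability, it also follows that $K/\ex K\to1$ in probability. The
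remaining lifetime of a sampled allele is approximately exponential,
with mean $4N/(\theta\log N)$ generations.

\subsection{Example 2: frequent mutation}
If $u=N^{-1/2}/\log N$, then $a^2\sim\log\log N$. There are now about
$\sqrt{2N/\log\log N}$ common alleles, and they account for almost all
of the genes. However, $\ex K\sim2\sqrt N$, so the expected number of
alleles is dominated by rare mutants. Theorem~\ref{spectrum} describes
both groups. If $u$ is of order $N^{-1/2}$ or larger, the groups are no
longer separated, and our proof does not apply.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{one-step}]
An offspring carries at most one copy of any allele, so the distribution
is binomial. Let $s_i$ be the sum of the frequencies of the two alleles
of plant~$i$. If $i$ is the mother, a pollen grain is compatible with
probability $1-(1-u)s_i$. Hence
\[
   1+\frac{g_k}M=(1-u)\Bigl\{\frac12+\frac1{2N}
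       \sum_{i\not\ni k}\frac1{1-(1-u)s_i}\Bigr\},
\]
where the sum is over the $N(1-2q_k)$ plants that do not carry~$k$. Note
that $N^{-1}\sum_is_i=2J$, and that
$N^{-1}\sum_{i\ni k}s_i\le2q_k\min\{1,2q^*\}$. The expression in braces
is at least~$1/2$. Since $1/(1-v)\ge1+v$, it is also at least
$1+(1-u)J-2q_k$, and \eqref{g-lower} follows. If $q^*\le1/4$, each
summand equals $1+s_i+O\{(q^*+u)s_i\}$, which gives~\eqref{g-approx}.
The expected number of new alleles is $Nu+\sum_iu/\{1-(1-u)s_i\}$, and
$2Nu=\eta M$; the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{generator}]
The concentration inequalities used here can be found in Boucheron,
Lugosi \& Massart~(2013). In parts (i) and~(ii), we condition on a
regular state.

(i) Let $\xi_k:=x_k'-x_k$. By Lemma~\ref{one-step}, and because
$Mx_k\ge1$,
\begin{align*}
  M\ex\xi_k&=x_k\{j-\eta-x_k+O(N^{-1/2+o(1)})\},\\
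  M\ex\xi_k^2&=x_k\{1+O(N^{-1/2+o(1)})\},\qquad
  M\ex|\xi_k|^3\le x_kN^{-1/4+o(1)} .
\end{align*}
By Bernstein's inequality, $|\xi_k|\le\frac12N^{-1/5}$, except with
probability at most $\exp\{-N^{1/10-o(1)}\}$. Taylor's theorem now
gives~\eqref{gen-1}. Summing over~$k$, and adding the contribution
$\eta M(1+O(q^*))\psi(1/M)$ from the new alleles, gives~\eqref{gen-2}.

(ii) Let $\Delta$ be the increment of~$\av{\psi}$. By~(i),
$|\ex\Delta|\le N^{o(1)}D/M+\ngl$, and $D\le N^{o(1)}$. W.o.p.,
$\Delta$ is unchanged if $\psi$ is made constant beyond
$\ell^3+N^{-1/5}$. After this modification, each of the $N$ independent
offspring can alter~$\Delta$ by at most $N^{o(1)}M^{-2}$. The bounded
differences inequality thus shows that, w.o.p.,
$|\Delta|\le N^{-1/2+o(1)}$.

By the Efron--Stein inequality, the variance of~$\Delta$ is at most $N$
times the mean square of the change caused by deleting one offspring.
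This change is a sum, over the two alleles of that offspring, of terms
$M^{-1}\{\psi(y+1/M)-\psi(y)\}$, where $My$ is the number of copies of
the allele among the other offspring. For a new allele, $y=0$. For
allele~$k$, which is carried with probability $p_k=O(x_k/M)$, we have
$|y-x_k|\le N^{-1/5}$ w.o.p. Hence
\[
  {\rm Var}\,\Delta\le N^{1+o(1)}M^{-4}
    \Bigl\{\sum_kp_k\omega(x_k)^2+u\omega(0)^2\Bigr\}+\ngl
   \le N^{o(1)}M^{-2}D+\ngl,
\]
and so $M\ex\Delta^2\le N^{-1/2+o(1)}D+\ngl$. For
$|\Delta|\le N^{-1/4}$, the condition on~$G$ implies that
\[
   G(s+\Delta)-G(s)=G'(s)\{\Delta+O(N^{1/4}\Delta^2)\},
\]
and \eqref{gen-3} follows.

(iii) Consider the increments of~$\av{\psi}$ from regular states,
truncated at the level $N^{-1/2+o(1)}$ found in~(ii). W.o.p.\ the
truncation has no effect, and it changes the conditional means
negligibly. There are $O(M\ell^2)$ increments. By the Azuma--Hoeffding
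inequality, w.o.p.\ all their partial sums are within $N^{-1/5}$ of the
sums of their conditional means. Combining this with~\eqref{gen-2}
gives~\eqref{gen-4}.
\end{proof}

\end{document}
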